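\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}

\title{On almost everywhere domination and the Borel--Cantelli lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Almost everywhere domination arose in the work of Dobrinen and Simpson \cite{dob:04} on the reverse mathematics of measure theory. They conjectured that it is equivalent to highness. Binns, Kjos-Hanssen, Lerman and Solomon \cite{bin:06} refuted the conjecture and connected the notion with randomness and with truth table reducibility. In this article, we derive their main results from one lemma, whose proof uses only the definition of almost everywhere domination and the two Borel--Cantelli lemmas.

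We write $\mu$ for the fair coin measure on $2^{\omega}$, and ``almost all'' refers to $\mu$. A function $f$ \textbf{dominates} a function $g$ if $f(n) > g(n)$ with only finitely many exceptions. A set $A$ is \textbf{high} if $0'' \leq_T A'$ and \textbf{super-high} if $0'' \leq_{tt} A'$.

\begin{defn}[Dobrinen, Simpson]
A set $A$ is \textbf{almost everywhere (a.e.) dominating} if almost all $X \in 2^{\omega}$ have the property that each function computable from $X$ is dominated by some function computable from $A$.
\end{defn}

\begin{thm}[Binns, Kjos-Hanssen, Lerman, Solomon; Simpson]
\label{thm:main}
The following statements hold.
\begin{enumerate}
\item If $A$ is a.e.~dominating, then every set which is 1-random relative to $A$ is 2-random.
\item If $A$ is a.e.~dominating, then $A$ is super-high.
\item Some high computably enumerable (c.e.) set fails to be a.e.~dominating.
\end{enumerate}
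\end{thm}

Parts 1 and 3 are from \cite{bin:06}, as is Part 2 for $A \leq_T 0'$. Simpson \cite{sim:07} proved Part 2 for all $A$.

The known proofs of Parts 1 and 2 begin with a regularity theorem of \cite{dob:04}: if $A$ is a.e.~dominating, then each $\Pi^0_2$ class of positive measure has a $\Pi^{0,A}_1$ subclass of positive measure. In \cite{bin:06}, Part 1 is obtained by applying this theorem to a universal test and then using Ku\v{c}era's lemma on the tails of random sets. Part 2 is deduced there from a theorem of Nies \cite{nies:05} on low-for-random reducibility. Simpson's proof of Part 2 replaces Nies's theorem by a method of Kjos-Hanssen, Miller and Solomon \cite{kms:12}. That method represents numbers by independent clopen sets and uses compactness to extract an $A$-c.e.~set of finite weight from a $\Pi^{0,A}_1$ class. From this, Simpson shows that $0'$ is jump traceable by $A$, and then that $A$ is super-high \cite[Lemmas 8.4 and 8.6]{sim:07}. For Part 3, one can combine Part 2 with the existence of a high c.e.~set which is not super-high (Mohrherr \cite{moh:86}). There is also a direct construction in \cite{bin:06}, which builds a Turing functional along with the set and tracks the measure of the oracles on which it is total.

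The closest earlier work is \cite{kms:12}. We take from it the use of independent events to detect convergence of a series, a device which is also familiar from set theory (see Bartoszy\'nski \cite{bar:84}). The statement of our Lemma \ref{lem:cover} can be recovered from \cite{kms:12}, and what we contribute is its direct proof. We fix a single typical oracle, let it select a random set of numbers, and dominate the stages at which these numbers enter a given c.e.~set. (Dominating such waiting times is an idea going back to Martin \cite{mar:66}.) The regularity theorem, $\Pi^{0,A}_1$ classes, compactness, universal tests, Ku\v{c}era's lemma and jump traces all drop out of the proof of Theorem \ref{thm:main}.

In Section \ref{sec:cover}, we prove this lemma. In Section \ref{sec:strength}, we obtain each of Parts 1 and 2 from it by a short counting argument. In Section \ref{sec:ce}, we prove Part 3 from the same lemma, by a construction on the binary tree that involves no measure. We do not use Mohrherr's theorem or any theorem of \cite{bin:06}, \cite{dob:04}, \cite{kms:12} or \cite{sim:07}.

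For background, see Soare \cite{soa:book} and Downey and Hirschfeldt \cite{dow:book}. We use a computable pairing bijection with $\la x,y \ra \geq y$, and we identify binary strings with numbers. The $x^{\text{th}}$ column of a set $S$ is $S^{[x]} = \{ y \, | \, \la x,y \ra \in S \}$. The $e^{\text{th}}$ c.e.~set is $W_e$ and the $e^{\text{th}}$ $X$-c.e.~set is $W_e^X$. The stage $s$ approximation $W_{e,s}^X$ contains only numbers below $s$ and depends only on $X \restrict s$, and $W_{e,s}$ is likewise finite. Concatenation of strings is denoted by $*$ and the initial segment relation by $\sqsubseteq$.

\section{Sets of finite weight}
\label{sec:cover}

In this section, we show that an a.e.~dominating set can cover any co-c.e.~set of finite weight by a set which it computes and which still has finite weight.

\begin{defn}
Given a computable function $h : \omega \rightarrow \omega$, the \textbf{weight} of a set $S \subseteq \omega$ is $\wt(S) = \sum_{n \in S} 2^{-h(n)}$.
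\end{defn}

Recall the Borel--Cantelli lemmas for a sequence of independent events. If the sum of their probabilities is finite, then almost surely only finitely many of them occur. If the sum is infinite, then almost surely infinitely many of them occur.

\begin{lem}
\label{lem:cover}
Let $A$ be a.e.~dominating and let $h$ be computable. Every co-c.e.~set $P$ of finite weight is contained in a set $J \leq_T A$ of finite weight.
\end{lem}

\begin{proof}
Let $I_0, I_1, \ldots$ be consecutive disjoint intervals of $\omega$ with $|I_n| = h(n)$, and let $R_X = \{ n \, | \, X \cap I_n = \emptyset \}$. The events $n \in R_X$ are independent and have probabilities $2^{-h(n)}$. By the Borel--Cantelli lemmas, for each fixed set $S$, almost all $X$ satisfy
\begin{equation}
\label{eq:bc}
S \cap R_X \text{ is finite} \quad \Longleftrightarrow \quad \wt(S) < \infty.
\end{equation}
Since $A$ computes only countably many sets, we can fix one $X$ such that (\ref{eq:bc}) holds for $S = P$ and for every $S \leq_T A$, and such that each function computable from $X$ is dominated by one computable from $A$.

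Let $C_0 \subseteq C_1 \subseteq \cdots$ be a computable enumeration of the complement of $P$. For $n \in R_X - P$, let $g(n)$ be the least $s$ with $n \in C_s$, and for all other $n$, let $g(n) = 0$. By (\ref{eq:bc}), $P \cap R_X$ is finite. Therefore $R_X - P \leq_T X$ and hence $g \leq_T X$. Take $f \leq_T A$ dominating $g$ and let
\[
J = \{ n \, | \, n \notin C_{f(n)} \}.
\]
Then $J \leq_T A$ and $P \subseteq J$. Every sufficiently large $n \in R_X$ lies outside $P$ and satisfies $f(n) > g(n)$, so it belongs to $C_{f(n)}$. Thus $J \cap R_X$ is finite, and $\wt(J) < \infty$ by (\ref{eq:bc}).
\end{proof}

To apply this lemma to $\Sigma^0_2$ sets, we use the standard fact that their witnesses can be made unique.

\begin{lem}
\label{lem:unique}
For each $\Sigma^0_2$ set $S$, there is a co-c.e.~set $P$ such that $|P^{[n]}| = 1$ for $n \in S$ and $P^{[n]} = \emptyset$ for $n \notin S$.
\end{lem}

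\begin{proof}
Fix a computable $p$ such that $n \in S$ if and only if $W_{p(n)}$ is finite. Put $\la n,t \ra$ in $P$ if $t$ is least such that $W_{p(n),t} = W_{p(n)}$. This says that $t = 0$ or a number enters $W_{p(n)}$ at stage $t$, and that no number enters later, which is a $\Pi^0_1$ condition.
\end{proof}

\section{Randomness and super-highness}
\label{sec:strength}

In this section, we prove Parts 1 and 2 of Theorem \ref{thm:main}.

\begin{defn}
A \textbf{Martin-L\"of test relative to $B$} is a sequence of uniformly $\Sigma^{0,B}_1$ classes $U_k$ with $\mu(U_k) \leq 2^{-k}$. A set is \textbf{1-random relative to $B$} if it lies outside $\bigcap_k U_k$ for every such test, and it is \textbf{2-random} if it is 1-random relative to $0'$.
\end{defn}

The first proof ends with the usual conversion of a Solovay test into a Martin-L\"of test (see \cite{dow:book}).

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
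Let $A$ be a.e.~dominating and suppose that $Z \in \bigcap_k U_k$ for a Martin-L\"of test relative to $0'$. Generate the classes $U_k$ by prefix-free sets of strings $S_k$ which are uniformly c.e.~in $0'$. The set $S = \bigcup_k S_k$ is $\Sigma^0_2$ and $\sum_{\sigma \in S} 2^{-|\sigma|} \leq 2$. Strings in $S_k$ have length at least $k$, so $Z$ has infinitely many initial segments in $S$.

Take $P$ for $S$ as in Lemma \ref{lem:unique} and let $h(\la \sigma,t \ra) = |\sigma|$, so that $\wt(P) \leq 2$. Lemma \ref{lem:cover} gives $J \leq_T A$ containing $P$ and an integer $c > \wt(J)$. The set $T = \{ \sigma \, | \, J^{[\sigma]} \neq \emptyset \}$ is c.e.~in $A$, contains $S$ and satisfies $\sum_{\sigma \in T} 2^{-|\sigma|} < c$. This sum is the expected number of initial segments of a set $Y$ which lie in $T$. By Markov's inequality, the uniformly $\Sigma^{0,A}_1$ classes
\[
V_k = \{ Y \, | \, Y \text{ has at least } c2^k \text{ initial segments in } T \}
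\]
satisfy $\mu(V_k) \leq 2^{-k}$. Since $Z \in \bigcap_k V_k$, it is not 1-random relative to $A$.
\end{proof}

As in Simpson's argument, the truth table in the next proof comes from a computable bound on the sizes of some $A$-c.e.~sets. Here we need only compare two cardinalities.

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Let $A$ be a.e.~dominating. Take $P$ for $0''$ as in Lemma \ref{lem:unique} and let $h(\la n,t \ra) = n$, so that $\wt(P) \leq 2$. Lemma \ref{lem:cover} gives $J \leq_T A$ containing $P$ and an integer $c > \wt(J)$. In particular, $|J^{[n]}| < c2^n$ for all $n$. The set $D = J - P$ is c.e.~in $A$, and $n \in 0''$ if and only if $|J^{[n]}| > |D^{[n]}|$. That is,
\[
n \in 0'' \quad \Longleftrightarrow \quad \bigvee_{k < c2^n} \Big( |J^{[n]}| \geq k \ \wedge \ \neg \, \big( |D^{[n]}| \geq k \big) \Big).
\]
The relations $|J^{[n]}| \geq k$ and $|D^{[n]}| \geq k$ are $\Sigma^{0,A}_1$ and hence are many-one reducible to $A'$. The displayed formula is therefore a truth table reduction of $0''$ to $A'$.
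\end{proof}

Two further statements from \cite{bin:06} follow at once. For the second, we use the leftmost path argument of Jockusch and Soare \cite{joc:72}, together with Martin-L\"of's theorem that some test relative to $A$ captures every set which is not 1-random relative to $A$.

\begin{cor}
Let $A$ be a.e.~dominating.
\begin{enumerate}
\item If $A \leq_T 0'$, then $A' \equiv_{tt} 0''$.
\item There is a 2-random set whose degree is c.e.~in $A$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Part 2 because $A \leq_T 0'$ implies $A' \leq_1 0''$. For the second, let $U_k$, $k \in \omega$, be a universal test relative to $A$ and let $Z$ be the lexicographically least element of $2^{\omega} - U_1$. By Part 1, $Z$ is 2-random. The set $L$ of strings $\sigma$ which lexicographically precede $Z \restrict |\sigma|$ is Turing equivalent to $Z$. Moreover, $\sigma \in L$ if and only if $U_1$ contains every $Y$ with $Y \restrict |\sigma| \leq_{\text{lex}} \sigma$. By compactness, this condition is $\Sigma^{0,A}_1$.
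\end{proof}

\section{A computably enumerable example}
\label{sec:ce}

In this section, we prove Part 3 of Theorem \ref{thm:main}. The coding of highness into columns and the use of a tree of guesses are standard, and both appear in the construction of \cite[Section 2]{bin:06}. The difference is that Lemma \ref{lem:cover} lets us replace the functional built there by one marker and one counter for each node.

We build a c.e.~set $H$ and a co-c.e.~set $P$, with at most one element in each column, to meet the following requirements.
\begin{itemize}
\item[$R_e$:] $H^{[e]}$ is finite if $W_e$ is finite, and cofinite if $W_e$ is infinite.
\item[$M_e$:] If $P \subseteq W_e^H$, then $|(W_e^H)^{[\alpha]}| \geq 4^e$ for some binary string $\alpha$ of length $e$.
\end{itemize}

These requirements suffice. By the $R_e$ requirements, $\lim_x H(\la e,x \ra)$ exists and tells us whether $W_e$ is infinite, so $H$ is high by the Limit Lemma. Now let $h(\la \alpha,m \ra) = 2|\alpha|$, so that $\wt(P) \leq \sum_e 2^e 4^{-e} = 2$. Any $J \leq_T H$ equals $W_e^H$ for infinitely many $e$. If $P \subseteq J$, then the corresponding $M_e$ requirements give infinitely many columns of $J$ which each contribute at least 1 to $\wt(J)$. By Lemma \ref{lem:cover}, $H$ is not a.e.~dominating.

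To meet $M_e$, a node $\alpha$ of length $e$ keeps a pair $\la \alpha,m \ra$ in $P$ until it appears in $W_e^H$. The node then preserves this computation and replaces the pair by a new one, doing so up to $4^e$ times.

We first fix the guesses. For binary strings, write $\alpha <_L \beta$ if $\gamma * 0 \sqsubseteq \alpha$ and $\gamma * 1 \sqsubseteq \beta$ for some $\gamma$. Let $\delta(e) = 0$ if $W_e$ is infinite and $\delta(e) = 1$ otherwise. Define a computable sequence of binary strings $\delta_s$ of length $s$ by recursion on $s$ and on $e < s$, setting
\[
\delta_s(e) = 0 \quad \Longleftrightarrow \quad |W_{e,s}| > |\{ t < s \, | \, (\delta_s \restrict e) * 0 \sqsubseteq \delta_t \}|.
\]
Notice that if $|\alpha| = e$, then $\alpha * 0 \sqsubseteq \delta_s$ for at most $|W_e|$ many $s$.

We turn to the construction. Each node $\alpha \in 2^{<\omega}$ has a marker $m_{\alpha}$ and a counter $c_{\alpha}$, both initially 0, and $H$ is initially empty. To \textbf{reset} $\alpha$ at stage $s$ is to set $m_{\alpha} = s$ and $c_{\alpha} = 0$. At stage $s$, first reset every $\beta$ with $\delta_s <_L \beta$. Then, for $e = 0, \ldots, s-1$ in turn, let $\alpha = \delta_s \restrict e$ and perform the following two steps, using the current values of $H$, $m_{\alpha}$ and $c_{\alpha}$.
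\begin{enumerate}
\item If $\la \alpha, m_{\alpha} \ra \in W_{e,s}^H$ and $c_{\alpha} < 4^e$, then $\alpha$ \textbf{acts}: set $m_{\alpha} = s$, add 1 to $c_{\alpha}$ and reset all proper extensions of $\alpha$.
\item If $\delta_s(e) = 0$, then $\alpha$ enumerates $\la e,x \ra$ into $H$ for all $x$ with $m_{\alpha} \leq x \leq s$.
\end{enumerate}
Markers never decrease. Each action strictly increases the marker of the acting node, because $W_{e,s}^H$ contains only numbers below $s$. Let
\[
P = \{ \la \alpha,m \ra \, | \, m_{\alpha} = m \text{ at the end of every stage } s \geq m \}.
\]
This set is co-c.e., and $\la \alpha,m \ra \in P$ exactly when $m_{\alpha}$ has final value $m$.

\begin{lem}
\label{lem:path}
Let $\alpha = \delta \restrict e$. Then $\alpha \sqsubseteq \delta_s$ for infinitely many $s$, and $\delta_s <_L \alpha$ for only finitely many $s$. The node $\alpha$ is reset and acts only finitely often, so $m_{\alpha}$ has a final value.
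\end{lem}

\begin{proof}
We prove the first assertion by induction. It is trivial for $e = 0$, so assume that it holds for $\alpha = \delta \restrict e$. If $W_e$ is infinite, then $\alpha * 0 \sqsubseteq \delta_s$ infinitely often, since $|W_{e,s}|$ eventually exceeds any fixed number. If $W_e$ is finite, then $\alpha * 0 \sqsubseteq \delta_s$ only finitely often, so $\alpha * 1 \sqsubseteq \delta_s$ infinitely often. In both cases the assertion holds for $\alpha * \delta(e)$.

The second assertion also follows by induction. The node $\alpha$ is reset only when $\delta_s <_L \alpha$ or a proper initial segment of $\alpha$ acts. Once it is no longer reset, it acts at most $4^e$ times.
\end{proof}

\begin{lem}
Each requirement $R_e$ is met.
\end{lem}

\begin{proof}
If $W_e$ is finite, then $\delta_s(e) = 0$ for at most $2^e |W_e|$ many $s$, so $H^{[e]}$ is finite. If $W_e$ is infinite, then $\alpha = \delta \restrict e$ enumerates in Step 2 infinitely often, so $H^{[e]}$ contains every number beyond the final value of $m_{\alpha}$.
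\end{proof}

\begin{lem}
\label{lem:preserve}
If $\alpha$ acts at stage $s$ and is not reset afterwards, then no number below $s$ enters $H$ after this action.
\end{lem}

\begin{proof}
Suppose that $\beta$ later puts a new number $\la |\beta|,x \ra$ into $H$, at a stage $t \geq s$. It suffices to show that $x \geq s$. We have $\beta * 0 \sqsubseteq \delta_t$, and $\delta_t <_L \alpha$ is impossible because $\alpha$ is not reset. Hence $\alpha \sqsubseteq \beta$ or $\alpha <_L \beta$ or $\beta * 0 \sqsubseteq \alpha$. In the first two cases, $m_{\beta}$ was set to $s$ no later than the action of $\alpha$, so $x \geq s$. In the third case, $\beta$ enumerated every $\la |\beta|,y \ra$ with $m_{\beta} \leq y \leq s$ during stage $s$, before $\alpha$ acted. Since $m_{\beta}$ never decreases, $x > s$.
\end{proof}

\begin{lem}
Each requirement $M_e$ is met.
\end{lem}

\begin{proof}
Assume that $P \subseteq W_e^H$. Let $\alpha = \delta \restrict e$ and let $m$ be the final value of $m_{\alpha}$. Then $\la \alpha,m \ra \in P \subseteq W_e^H$, so the first condition in Step 1 holds for $\alpha$ at all sufficiently late stages. By Lemma \ref{lem:path}, $\alpha$ reaches Step 1 infinitely often but acts only finitely often. Therefore the final value of $c_{\alpha}$ is $4^e$, which means that $\alpha$ acts $4^e$ times without a subsequent reset. Each of these actions responds to a different pair $\la \alpha,m_{\alpha} \ra$, and by Lemma \ref{lem:preserve} all of these pairs belong to $W_e^H$.
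\end{proof}

All requirements are met, so $H$ is a high c.e.~set which is not a.e.~dominating. This finishes the proof of Theorem \ref{thm:main}.

\end{document}
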